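# A short proof of the Eyral–Oka theorem on Whitney equisingularity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Eyral and Oka proved that the canonical stratification of an admissible family of complex hypersurfaces, with possibly non-isolated singularities, is a Whitney stratification. We give a short proof from two pointwise inequalities. The first is a lower bound for the gradient. The second says that the vector field $\sum_j z_j\log|z_j|\,\partial/\partial z_j$ is almost tangent to the hypersurface. The proof uses neither analytic arcs nor the curve selection lemma.

## 1. Introduction

### Previous results

Briançon observed, in unpublished notes, that a family of Newton non-degenerate isolated hypersurface singularities with constant Newton boundary is Whitney equisingular. Oka [O1] treated non-isolated singularities under a technical hypothesis. Eyral and Oka [EO1] obtained the result under a simpler hypothesis, a uniform version of the local tameness introduced in [O2]. Their theorem is stated in Section 2.

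The simplest earlier proof I know is the original one [EO1, §3.1 and §4]. It has four steps.

1. The strata are shown to be smooth, using the curve selection lemma and a separate result that non-degeneracy passes to coordinate subspaces.
2. A second use of curve selection reduces Whitney's condition (b) to pairs of analytic arcs.
3. The orders of the coordinates along an arc are sorted into blocks. The limit of the secant is computed in two cases, and the limit of the gradient in two cases.
4. Three of the four combinations are then immediate. The fourth is settled by a further comparison of orders and the weighted Euler identity.

The extensions to mixed polynomials [EO2], complete intersections [EO3] and toric varieties [DS] build on this work. The proof in [EO3], for instance, again starts from the Taylor expansions of two arcs. A recent preprint of Inaba [I] concerns complete intersections; I was unable to consult its text.

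### What is new

The theorem is due to Eyral and Oka. What is new here is its proof, whose main device is the vector field
$$\xi=\sum_{j=1}^n z_j\log|z_j|\,\frac{\partial}{\partial z_j}.$$
It sends every monomial $m$ to $m\log|m|$. For this reason it is almost tangent to the hypersurface. In the directions normal to a coordinate subspace, it is also almost radial. Both facts follow from $|s\log s|\le1$ on $(0,1]$, and together they give condition (b).

This replaces steps 2–4 by one estimate with no cases. The hypothesis is used once, in Lemma 1, which also gives step 1. The parameter axis needs no separate treatment, and no hypothesis has to be transferred to a coordinate subspace.

Sections 3 and 4 contain the whole proof. They use calculus, linear algebra and compactness. The only other input is a textbook fact, needed for the formal requirement that closures of strata be analytic.

### Sources of the ideas

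For a single function at the origin, Lemma 1 is the classical description of non-degeneracy by an inequality; see Yoshinaga [Y] and Saia [S]. Our proof of it is an elementary form of the correspondence between faces and orbits in toric geometry. Gradient inequalities in equisingularity go back to Teissier [T] and, for Newton filtrations, to Damon and Gaffney [DG].

The flow of $\xi$ is the rescaling of amoebas used in tropical geometry [Mi]. I have not seen it used to prove Whitney regularity.

## 2. The theorem

Let
$$f(t,z)=f_t(z)=\sum_{\alpha\in E}c_\alpha(t)\,z^\alpha$$
be a polynomial on $\mathbb C\times\mathbb C^n$ with $f(t,0)\equiv0$. Here $E\subset\mathbb N^n\setminus\{0\}$ is finite and no $c_\alpha$ is the zero polynomial. We exclude the trivial case $f\equiv0$. Write $\partial_j=\partial/\partial z_j$ and $V(f)=f^{-1}(0)$.

For $I\subseteq\{1,\dots,n\}$, put
$$\mathbb C^I=\{z: z_j=0\text{ for }j\notin I\},\qquad \mathbb C^{*I}=\{z: z_j\ne0\iff j\in I\},\qquad L_I=\mathbb C\times\mathbb C^I.$$
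Call $I$ *vanishing* if every monomial $z^\alpha$, $\alpha\in E$, vanishes on $\mathbb C^I$. The empty set is vanishing.

The Newton polyhedron $\Gamma_+(f_t)$ is the convex hull of the sets $\alpha+\mathbb R^n_{\ge0}$ with $c_\alpha(t)\ne0$. For $w\in\mathbb N^n$, the *face function* $f_{t,w}$ is the sum of the terms of $f_t$ of lowest $w$-degree.

**Definition.** The family is *admissible* if there is $\rho>0$ such that the following hold for $|t|<\rho$.

* **(A1)** The polyhedron $\Gamma_+(f_t)$ does not depend on $t$.
* **(A2)** Let $w\in\mathbb N^n$ and $I=\{i:w_i=0\}$, and suppose that $f_t$ vanishes on $\mathbb C^I$. Then the derivatives $\partial_jf_{t,w}$, $j\notin I$, have no common zero $a\in(\mathbb C^*)^n$ with $\sum_{i\in I}|a_i|^2<\rho^2$.

Every family that is admissible in the sense of [EO1] satisfies these conditions. There the non-compact Newton boundary is assumed constant. It lies in $\Gamma_+(f_t)$ and contains all its vertices, so (A1) holds. For $I=\emptyset$, (A2) is Newton non-degeneracy. For $I\ne\emptyset$, it is uniform local tameness on the essential non-compact faces. (The half-line condition in the definition of an essential face is automatic, since $w_i=0$ for $i\in I$.)

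For all but finitely many $t$, every $c_\alpha(t)$ is non-zero. Hence the constant polyhedron in (A1) is $\operatorname{conv}(E)+\mathbb R^n_{\geq0}$. It follows that, for every $|t|<\rho$, the function $f_t$ vanishes on $\mathbb C^I$ exactly when $I$ is vanishing, and
$$f_{t,w}=\sum_{\alpha\in E_w}c_\alpha(t)z^\alpha,\qquad E_w=\{\alpha\in E:\langle\alpha,w\rangle\text{ is minimal}\}.\tag{1}$$

The *canonical stratification* of an open neighbourhood $\mathscr U$ of the origin consists of the sets
$$
\begin{aligned}
A_I&=\mathscr U\cap(\mathbb C\times\mathbb C^{*I})\cap\{f=0\} &&(I\text{ not vanishing}),\\
B_I&=\mathscr U\cap(\mathbb C\times\mathbb C^{*I})\cap\{f\ne0\} &&(I\text{ not vanishing}),\\
C_I&=\mathscr U\cap(\mathbb C\times\mathbb C^{*I}) &&(I\text{ vanishing}).
\end{aligned}
$$
It is a *Whitney stratification* if two conditions hold. First, each stratum $X$ is a complex submanifold, and $\overline X$ and $\overline X\setminus X$ are analytic in $\mathscr U$. Second, for distinct strata $X,Y$ and every $p\in Y\cap\overline X$,
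$$\operatorname{dist}(x-y,\,T_xX)=o(\|x-y\|)\qquad\text{as }x,y\to p,\quad x\in X,\ y\in Y.\tag{b}$$
This is the usual condition that limits of secants lie in the corresponding limits of tangent spaces.

**Theorem (Eyral–Oka).** *If the family is admissible and $\mathscr U$ is small enough, then the canonical stratification of $\mathscr U$ is a Whitney stratification. In particular, $\{V(f_t)\}$ is Whitney equisingular: $V(f)\cap\mathscr U$ has a Whitney stratification in which the $t$-axis is a stratum.*

## 3. Two inequalities

Put
$$M=M(z)=\max_{\alpha\in E}|z^\alpha|.$$

**Lemma 1.** *Let the family be admissible and let $I$ be vanishing. Let $p=(\tau,q)\in\mathbb C\times\mathbb C^{*I}$, with $|\tau|<\rho$ and $\|q\|<\rho$. Then there is a constant $K$ such that*
$$M\le K\sum_{j\notin I}|z_j\,\partial_jf|$$
*on a neighbourhood of $p$ in $\mathbb C\times\mathbb C^n$.*

*Proof.* Otherwise there is a sequence of points $(t,z)\to p$, whose index we omit, along which $M>0$ and $z_j\partial_jf/M\to0$ for all $j\notin I$. Moving the points slightly, we may assume $z\in(\mathbb C^*)^n$. We shall find a weight $w$ and a point $a$ that violate (A2).

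Pass to a subsequence on which $M=|z^\beta|$ for a fixed $\beta\in E$, and on which each $z^{\alpha-\beta}$, $\alpha\in E$, converges. Let $F$ be the set of $\alpha\in E$ for which the limit is non-zero, so that $\beta\in F$. With $e_1,\dots,e_n$ the standard basis, put
$$P=\{e_i:i\in I\}\cup\{\alpha-\beta:\alpha\in F\},\qquad Q=\{e_j:j\notin I\}\cup\{\alpha-\beta:\alpha\in E\setminus F\}.$$
Then $z^\gamma$ has a non-zero limit for $\gamma\in P$, and tends to $0$ for $\gamma\in Q$.

Let $u=(-\log|z_1|,\dots,-\log|z_n|)\in\mathbb R^n$, so that $\langle\gamma,u\rangle=-\log|z^\gamma|$. Write $u=u'+u''$ with $u'\in\operatorname{span}P$ and $u''\in P^\perp$. The numbers $\langle\gamma,u'\rangle=\langle\gamma,u\rangle$, $\gamma\in P$, are bounded. Hence $u'$ is bounded.

*The weight.* For $\gamma\in Q$ we now have $\langle\gamma,u''\rangle\to+\infty$. So the cone
$$\{w\in P^\perp:\langle\gamma,w\rangle>0\text{ for all }\gamma\in Q\}$$
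is non-empty. It is open in the rational subspace $P^\perp$, so it contains an integer vector $w$. By the definition of $P$ and $Q$, we have $w\in\mathbb N^n$, $\{i:w_i=0\}=I$ and $E_w=F$.

*The point.* Put $\tilde z_j=\exp(u''_j)\,z_j$. Then $|\tilde z_j|=\exp(-u'_j)$, so along a subsequence $\tilde z$ converges to some $a\in(\mathbb C^*)^n$. For $\gamma\in P$ we have $\tilde z^\gamma=z^\gamma$, and hence $a^\gamma=\lim z^\gamma$. In particular $a_i=q_i$ for $i\in I$, so $\sum_{i\in I}|a_i|^2<\rho^2$.

For every $j\notin I$, formula (1) gives
$$0=\lim\frac{z_j\partial_jf}{z^\beta}=\sum_{\alpha\in F}\alpha_j\,c_\alpha(\tau)\,a^{\alpha-\beta}=a^{-\beta}a_j\,\partial_jf_{\tau,w}(a).$$
This contradicts (A2). ∎

For the second inequality, put $\ell(\zeta)=\zeta\log|\zeta|$ for $\zeta\in\mathbb C^*$, and $\ell(0)=0$. This function is continuous. Since $|s\log s|\le1$ for $0<s\le1$,
$$|\ell(\zeta)-\zeta\log R|\le R\qquad\text{whenever } R>0\text{ and }|\zeta|\le R.\tag{2}$$
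At the point $(t,z)$, let
$$\xi=(0,\ell(z_1),\dots,\ell(z_n))\in\mathbb C\times\mathbb C^n.$$

**Lemma 2.** *At every point of $V(f)$ we have $|df(\xi)|\le M\sum_{\alpha\in E}|c_\alpha(t)|$.*

*Proof.* The identity $\sum_j\ell(z_j)\,\partial_jz^\alpha=\ell(z^\alpha)$ is immediate on $(\mathbb C^*)^n$, and holds everywhere by continuity. Thus $df(\xi)=\sum_\alpha c_\alpha(t)\ell(z^\alpha)$. This is $0$ if $M=0$. If $M>0$, subtract $f\log M=0$ to get
$$df(\xi)=\sum_{\alpha\in E}c_\alpha(t)\bigl(\ell(z^\alpha)-z^\alpha\log M\bigr),$$
and apply (2) with $R=M$. ∎

## 4. Proof of the theorem

### The strata

Apply Lemma 1 at the origin, with $I=\emptyset$. It shows that $M\le K\sum_{j=1}^n|z_j\partial_jf|$ on every small enough neighbourhood $\mathscr U\subseteq\{|t|<\rho,\ \|z\|<\rho\}$. If $I$ is not vanishing, then $M>0$ on $\mathbb C^{*I}$. Therefore
$$\text{at each point of }A_I,\quad \partial_if\ne0\ \text{ for some }i\in I.\tag{3}$$
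So $A_I$ is a complex submanifold, with tangent space $L_I\cap\ker df$. The strata $B_I$ and $C_I$ are open in $L_I$.

Each stratum $X$ has the form $\mathscr U\cap(Z\setminus Z')$ with $Z,Z'$ algebraic. The closure of $Z\setminus Z'$ is the union of the irreducible components of $Z$ not contained in $Z'$ [Mu, Theorem 2.33]. Hence $\overline X$ and $\overline X\setminus X=\overline X\cap Z'$ are analytic in $\mathscr U$.

### Condition (b): the easy pairs

Let $X$ and $Y$ be distinct strata, with index sets $J$ and $I$ respectively. Let $p\in Y\cap\overline X$, and let $x=(t,z)\in X$ and $y\in Y$ tend to $p$. Then $I\subseteq J$, so $x-y\in L_J$.

If $X$ is $B_J$ or $C_J$, then $T_xX=L_J$ and (b) is trivial. So let $X=A_J$, and put
$$G=\max_{j\in J}|\partial_jf(x)|,$$
which is positive by (3). If $j$ attains this maximum, then subtracting $df_x(x-y)/\partial_jf(x)$ from the $z_j$-coordinate of $x-y$ gives a vector in $T_xX$. Hence
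$$\operatorname{dist}(x-y,T_xX)\le \frac{|df_x(x-y)|}{G}.\tag{4}$$

Since $f(p)=0$, the stratum $Y$ is $A_I$ or $C_I$. If $Y=A_I$, then $G$ is bounded away from $0$, by (3) at $p$. Moreover $df_x(x-y)=o(\|x-y\|)$, because $f(x)=f(y)=0$. So (4) gives (b).

### Condition (b): the pair $(A_J,C_I)$

All $O$-estimates below are uniform for $x\in A_J$ near $p\in C_I$. Let $\nu$ be the component of $x$ orthogonal to $L_I$. Its non-zero coordinates are the $z_j$ with $j\in J\setminus I$. Put $r=\|\nu\|$. Then $r>0$, since $J\ne I$, and $r\to0$ as $x\to p$. As $z_j=0$ for $j\notin J$, Lemma 1 at $p$ gives
$$M=O(rG).\tag{5}$$

*Directions along $L_I$.* The functions $\partial f/\partial t$ and $z_i\partial_if$ are linear combinations of the monomials $z^\alpha$, $\alpha\in E$, with bounded coefficients. So they are $O(M)$. For $i\in I$, the coordinate $z_i$ is bounded away from $0$. By (5),
$$df_x(v)=O(rG\,\|v\|)\qquad\text{for }v\in L_I.\tag{6}$$

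*The direction $\nu$.* Let $\xi_I$ be the orthogonal projection of $\xi$ to $L_I$. It is bounded. Write
$$\xi=\xi_I+(\log r)\,\nu+\eta.$$
The coordinates of $\eta$ are $\ell(z_j)-z_j\log r$ for $j\in J\setminus I$, and zero otherwise. By (2), they have modulus at most $r$, so $df_x(\eta)=O(rG)$. Also $df_x(\xi_I)=O(rG)$ by (6), and $df_x(\xi)=O(rG)$ by Lemma 2 and (5). Therefore
$$df_x(\nu)=O\!\left(\frac{rG}{|\log r|}\right).\tag{7}$$

*Conclusion.* Since $y\in L_I$, there is an orthogonal decomposition $x-y=v+\nu$ with $v\in L_I$. Both $\|v\|$ and $r$ are at most $\|x-y\|$. By (4), (6) and (7),
$$\frac{\operatorname{dist}(x-y,T_xA_J)}{\|x-y\|}=O\!\left(r+\frac1{|\log r|}\right)\longrightarrow0.$$

This proves (b) for all pairs. The strata $A_I$ and $C_I$ partition $V(f)\cap\mathscr U$, and $C_\emptyset$ is the $t$-axis. The theorem follows. ∎

## 5. Remarks

**1.** Estimate (6) gives Verdier's condition (w) for the pair $(A_J,C_I)$. One could deduce (b) from it by the theorem of Kuo and Verdier that (w) implies (b) for subanalytic strata [K, V]. That theorem rests on curve selection. Lemma 2 makes it unnecessary.

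**2.** The proof of (b) does not use analytic dependence on $t$. Let $t$ range over a ball in $\mathbb R^m$, and let the $c_\alpha$ be complex-valued $C^1$ functions. Define $f_{t,w}$ by (1), and assume the conclusion of (A2) whenever $I$ is vanishing. With $L_I=\mathbb R^m\times\mathbb C^I$, the same argument shows that the strata are $C^1$ manifolds satisfying (b). The curve selection lemma is not available in this setting.
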